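\documentclass[twoside,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Oh}{\mathscr O}
\newcommand{\D}{\mathscr D}
\newcommand{\F}{\mathscr F}
\newcommand{\E}{\mathscr E}
\newcommand{\eu}{\epsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Ex}{Example}

\begin{document}

\title[Normal form of Fuchsian operators]{On the completely reducible
normal form\\ of higher order Fuchsian operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tanny and Yakovenko proved that every Fuchsian differential operator is
Fuchsian equivalent to a product of first order operators whose coefficients
are polynomials containing only resonant monomials. We give a short
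self-contained proof by induction on the number of factors.

Each step consists in solving one scalar nonhomogeneous equation by the
Frobenius method. The conjugating operators are given by explicit formulas
and are holomorphic by construction.
\end{abstract}

\maketitle

\section{Local classification of Fuchsian equations}

\subsection{Fuchsian systems and Fuchsian operators}
A holomorphic gauge transformation removes all nonresonant terms from a
Fuchsian system of first order linear equations \cite[\S16]{IY}. This note
is about the counterpart of that fact for one equation of higher order.

Let $\Oh$ be the ring of holomorphic germs at $t=0$, let
$\eu=t\frac{d}{dt}$, and let $\D=\Oh[\eu]$ be the ring of differential
operators
\begin{equation}\label{op}
 P=a_0(t)\eu^n+\dots+a_n(t)=\sum_{k\ge0}t^kp_k(\eu),
 \qquad a_i\in\Oh,\quad p_k\in\C[\eu].
\end{equation}
The operator $P$ is \emph{Fuchsian} of order $n$ if $a_0(0)\ne0$, and
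\emph{monic} if $a_0=1$. Its \emph{Euler part} is $\E(P)=p_0$. Since
$\eu t=t(\eu+1)$, the map $\E\colon\D\to\C[\eu]$ is a ring homomorphism with
kernel $t\D$. We put $\ord0=-\infty$ and $\N=\{1,2,\dots\}$.

\subsection{Fuchsian equivalence}
If $MH=KL$, then $H$ takes solutions of $L$ to solutions of $M$. This
relation underlies the classical notion of equations of the same type
\cite{Ore}, which was refined in \cite{TY} as follows.

\begin{Def}\label{def:eq}
A Fuchsian operator $L$ is \emph{$\F$-equivalent} to a Fuchsian operator $M$
of the same order if
\[
 MH=KL,\qquad \gcd\bigl(\E(H),\E(L)\bigr)=1
\]
for some Fuchsian operators $H$ and $K$.
\end{Def}

\subsection{Goal of the paper and main result}
Let $L$ be Fuchsian of order $n\ge1$. List the roots
$\lambda_1,\dots,\lambda_n$ of $\E(L)$, with multiplicities, in any order
such that
\begin{equation}\label{order}
 \lambda_i-\lambda_k\notin\N\qquad\text{for } i<k.
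\end{equation}
One may order them by their real parts, for instance; the ``natural orders''
of \cite{TY} also satisfy \eqref{order}. For a root $\lambda$ let $J(\lambda)$
be the set of $j\in\N$ such that $\lambda+j$ is again a root. For a
polynomial $r=\sum c_jt^j$ put $\supp r=\{j:c_j\ne0\}$.

\begin{Thm}[Tanny and Yakovenko {\cite[Theorem 7]{TY}}]\label{main}
The operator $L$ is $\F$-equivalent to an operator
\begin{equation}\label{nf}
 M=(\eu-\lambda_1+r_1)\cdots(\eu-\lambda_n+r_n),\qquad
 r_i\in\C[t],\quad\supp r_i\subseteq J(\lambda_i).
\end{equation}
\end{Thm}

Thus $L$ is always $\F$-equivalent to an operator with polynomial coefficients
that can be solved by successive quadratures. In the nonresonant case, when
all $J(\lambda_i)$ are empty, this is an Euler operator $M\in\C[\eu]$.

The only earlier proof known to us is the original one. It proceeds by powers
of $t$ and changes all $n$ factors at every step; this simultaneous reduction
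is singled out in \cite{MY} as the difficult part of \cite{TY}. It involves
homological equations in $\C[\eu]$, the images of Sylvester maps, linear
independence of a family of shifted products modulo a greatest common divisor,
and a truncation theorem. Convergence is proved afterwards by means of an
auxiliary Fuchsian system of size $n^2$.

Our goal is to show that none of this is needed, because the factors can be
normalized \emph{one at a time}, from right to left, without disturbing those
already treated. The whole proof, convergence included, is in
\S\S\ref{sec:frob}--\ref{sec:nf}. The complements in \S\ref{sec:rem} are not
used in it.

\subsection{Sources}
The material of \S\ref{sec:frob} is classical and goes back to Fuchs and
Frobenius \cite{Fr}; see also \cite[Lemma~3]{TY} for the factorization. Behind
our induction is the standard description of extensions of differential modules
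by the cokernel of an operator. The closest use of this idea that we know is
Barlet's canonical form of ``themes'' in the formal theory of $(a,b)$-modules
\cite[\S3.2]{Ba}. There the series occurring in a factorization are chosen in
complements to the images of partial products acting on modules of rank one.
Finally, the device that makes the conjugating operators Fuchsian in
\eqref{final} is taken from \cite[proof of Proposition~3]{TY}. No result of
these papers is assumed below.

\section{Differential operators and Frobenius series}\label{sec:frob}

\subsection{Action on series}
Juxtaposition of operators, including functions regarded as operators of order
zero, means composition. The result of applying $P$ to $w$ is written $P[w]$.
For a formal series $w=\sum_{j\ge0}w_jt^{\lambda+j}$ and $P$ as in \eqref{op},
the coefficient of $t^{\lambda+j}$ in $P[w]$ is
\begin{equation}\label{rec}
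 P[w]_j=p_0(\lambda+j)\,w_j+\sum_{i<j}p_{j-i}(\lambda+i)\,w_i .
\end{equation}

\begin{Lem}\label{conv}
If $P$ is Fuchsian and $P[w]\in t^\lambda\Oh$, then $w\in t^\lambda\Oh$.
\end{Lem}

\begin{proof}
Let $n=\ord P$. The Cauchy estimates give $C,R>0$ such that
$|P[w]_j|\le CR^j$ and $|p_k(\lambda+i)|\le CR^k(1+i)^n$ for all $i,j,k\ge0$.
As $\deg p_0=n$, there is $c>0$ with $|p_0(\lambda+j)|\ge c(1+j)^n$ for large
$j$. Put $\sigma_j=1+\sum_{i<j}|w_i|R^{-i}$. For large $j$, formula
\eqref{rec} gives $|w_j|R^{-j}\le(C/c)\sigma_j$, that is,
$\sigma_{j+1}\le(1+C/c)\sigma_j$. Hence $\sigma_j$ and $|w_j|$ grow at most
geometrically.
\end{proof}

\subsection{Division and factorization}
Let $U_\lambda=t^\lambda(1+t\Oh)$. A function $f\in U_\lambda$ is annihilated
by the operator
\[
 A_f=\eu-\eu[f]/f\in\D,\qquad\E(A_f)=\eu-\lambda .
\]
Since $A_f$ is monic, every $P\in\D$ can be written as $QA_f+b$ with $Q\in\D$
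and $b\in\Oh$. Then $P[f]=bf$, so that
\begin{equation}\label{div}
 P[f]=0\quad\Longrightarrow\quad P\in\D A_f .
\end{equation}

\begin{Lem}\label{factor}
A monic operator $L$ with roots ordered as in \eqref{order} is a product
$A_{f_1}\cdots A_{f_n}$ with $f_i\in U_{\lambda_i}$.
\end{Lem}

\begin{proof}
The polynomial $\E(L)$ vanishes at $\lambda_n$ and at no point of
$\lambda_n+\N$. Therefore \eqref{rec} determines a formal solution
$f_n=t^{\lambda_n}(1+\cdots)$ of $L[f_n]=0$, which converges by
Lemma~\ref{conv}. By \eqref{div}, $L=QA_{f_n}$. Here $Q$ is monic and $\E(Q)$
has the roots $\lambda_1,\dots,\lambda_{n-1}$, so we can continue with $Q$.
\end{proof}

\section{Completely reducible normal form}\label{sec:nf}

\subsection{A scalar equation}
The resonant monomials in \eqref{nf} come from the following lemma.

\begin{Lem}\label{key}
Let $P$ be Fuchsian with Euler part $p_0$, and let $v\in U_\lambda$. There
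exist $w\in t^{\lambda+1}\Oh$ and a polynomial $\rho$ such that
\[
 v+P[w]=t^\lambda e^{\rho},\qquad
 \supp\rho\subseteq\{j\in\N: p_0(\lambda+j)=0\}.
\]
\end{Lem}

\begin{proof}
Write $w=\sum_{j\ge1}w_jt^{\lambda+j}$ and $\rho=\sum_{j\ge1}\rho_jt^j$. Both
sides of the equation begin with $t^\lambda$. By \eqref{rec}, their
coefficients of $t^{\lambda+j}$, $j\ge1$, agree when
\[
 p_0(\lambda+j)\,w_j-\rho_j=\text{a given polynomial in the }w_i,\rho_i
 \text{ with }i<j .
\]
If $p_0(\lambda+j)\ne0$, put $\rho_j=0$ and solve for $w_j$. Otherwise put
$w_j=0$ and solve for $\rho_j$. The second case occurs finitely many times, so
$\rho$ is a polynomial, and then $w$ converges by Lemma~\ref{conv}.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{sec:proof}
We claim that for any product $L=A_{f_1}\cdots A_{f_n}$ with
$f_i\in U_{\lambda_i}$ there are $M$ of the form \eqref{nf} and $H,K\in\D$
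such that
\begin{equation}\label{claim}
 MH=KL,\qquad\E(H)=\E(K)=1,\qquad\ord(H-1)<n .
\end{equation}
For $n=0$ take $M=H=K=1$. For $n\ge1$ write $L=A_fL'$ with $f=f_1$, and let
$M',H',K'$ be given for $L'$ by induction.

Since $\E(K')=1$, we have $K'[f]\in U_{\lambda_1}$. Lemma~\ref{key} with
$P=M'$ gives
\begin{equation}\label{step}
 K'[f]+M'[w]=g,\qquad g=t^{\lambda_1}e^\rho,\quad
 \supp\rho\subseteq J(\lambda_1),\quad w\in t^{\lambda_1+1}\Oh .
\end{equation}
Define
\[
 h=w/f\in t\Oh,\qquad H=H'+hL',\qquad M=A_gM' .
\]
As $A_g=\eu-\lambda_1-\eu[\rho]$ and $\supp\eu[\rho]=\supp\rho$, the operator
$M$ has the form \eqref{nf}. Clearly $\E(H)=1$ and $\ord(H-1)<n$.

Equation \eqref{step} says that the operator $K'+M'h$ takes $f$ to $g$. Hence
$A_g(K'+M'h)$ annihilates $f$, and by \eqref{div} it equals $KA_f$ for some
$K\in\D$. Using $M'H'=K'L'$, we obtain
\begin{equation}\label{ident}
 MH=A_gM'(H'+hL')=A_g(K'+M'h)L'=KA_fL'=KL .
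\end{equation}
Taking Euler parts and cancelling $\E(M)=\E(L)$ gives $\E(K)=1$. This proves
\eqref{claim}.

By Lemma~\ref{factor}, an arbitrary Fuchsian operator of order $n\ge1$ has the
form $aL$, where $L$ is a product as above and $a\in\Oh$, $a(0)\ne0$. From
\eqref{claim} we get
\begin{equation}\label{final}
 M\,(H+L)=\bigl((K+M)a^{-1}\bigr)\,(aL).
\end{equation}
Since $\ord K=\ord H<n$, the operators $H+L$ and $(K+M)a^{-1}$ are Fuchsian of
order $n$. The polynomial $\E(H+L)=1+\E(L)$ is prime to $\E(aL)=a(0)\E(L)$.
Thus $aL$ is $\F$-equivalent to $M$.\qed

\medskip
With $\C[[t]]$ in place of $\Oh$ and Lemma~\ref{conv} omitted, the same
argument proves the theorem for formal Fuchsian operators.

\begin{Ex}
Let $L=(\eu+\alpha t+\beta t^2)(\eu-2)$. Here $M'=\eu-2$, $K'=1$, and
\[
 f=e^{-\alpha t-\beta t^2/2}=1-\alpha t+\tfrac12(\alpha^2-\beta)t^2+\cdots.
\]
The series $M'[w]$ has no term $t^2$, so $\rho=\frac12(\alpha^2-\beta)t^2$.
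The normal form is $\bigl(\eu+(\beta-\alpha^2)t^2\bigr)(\eu-2)$.
\end{Ex}

\section{Concluding remarks}\label{sec:rem}

Theorem~\ref{main} is now proved. We add short proofs of three facts that
accompany it in \cite{TY}.

\subsection{The inverse conjugacy}
The normal form $M$ is in turn $\F$-equivalent to $aL$. Indeed, by
\eqref{claim} the map $X\mapsto XH$ induces a homomorphism of left
$\D$-modules $\D/\D M\to\D/\D L$. Both are free over $\Oh$ with the basis
$1,\eu,\dots,\eu^{n-1}$. The matrix of the homomorphism is the identity at
$t=0$, because $\E(H)=1$. So there is an inverse homomorphism, which takes $1$
to the class of an operator $\tilde H$ of order $<n$ with $\E(\tilde H)=1$.
Then $L\tilde H=\tilde KM$ for some $\tilde K\in\D$ of order $<n$, and
$aL(\tilde H+M)=a(\tilde K+L)M$ is the required relation.

\subsection{Minimal normal form for multiple roots}
If $\E(L)$ has multiple roots, the proof in \cite[\S5]{TY} uses fewer monomials
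than the statement of the theorem allows. Our induction gives this refinement
too, when combined with Frobenius' device of perturbing the exponent. Let
$\mu(z)\ge0$ be the multiplicity of $z$ as a root of $\E(L)$.

\begin{Prop}
Suppose that equal roots are listed consecutively. Then $M$ in \eqref{nf} can
be chosen so that, for every root $\lambda$ and every $j\in\N$, the monomial
$t^j$ occurs at most in the last $\min(\mu(\lambda),\mu(\lambda+j))$ of the
polynomials $r_i$ with $\lambda_i=\lambda$.
\end{Prop}

\begin{proof}
We repeat the induction of \S\ref{sec:proof} with $L=AL'$, where $A$ is the
product of the first $m=\mu(\lambda)$ factors and $\lambda=\lambda_1$. Let
$S=\C[s]/(s^m)$, and let $V$ be the $\D$-module of convergent series
$\sum_{j\ge0}w_jt^{\lambda+s+j}$ with $w_j\in S$, on which $\eu$ multiplies the
$j$th term by $\lambda+s+j$. Formula \eqref{rec} holds with $\lambda+s$ in
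place of $\lambda$. So does Lemma~\ref{conv}: use a submultiplicative norm on
$S$ and the bound $\|p_0(\lambda+s+j)^{-1}\|=O(j^{-\deg p_0})$.

Since $s^m=0$ and $s+j$ is invertible for $j\in\N$, each monic $X$ with
$\E(X)=(\eu-\lambda)^m$ annihilates a unique $f_X\in t^{\lambda+s}+tV$. The
elements $(\eu-\lambda)^k[f_A]\equiv s^kt^{\lambda+s}\pmod{tV}$, $0\le k<m$,
form an $\Oh$-basis of $V$. Consequently, an operator annihilating $f_A$ lies
in $\D A$, and every $w\in tV$ equals $h[f_A]$ for some $h\in t\D$ of order
$<m$.

In place of \eqref{step} we now solve
\[
 K'[f_A]+M'[w]=f_B,\qquad w\in tV,\quad
 B=(\eu-\lambda+r_1)\cdots(\eu-\lambda+r_m),
\]
with unknown $r_i=\sum_{j\ge1}c_{ij}t^j$. The coefficient of $t^j$ in $B$ is
$\sum_ic_{ij}(\eu-\lambda+j)^{i-1}(\eu-\lambda)^{m-i}$ plus terms involving
only the $c_{il}$ with $l<j$. Put $q=\E(M')$. By \eqref{rec}, applied to
$M'[w]$ and to $B[f_B]=0$, the equation of order $j$ reads
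\[
 q(\lambda+s+j)\,w_j+\sum_{i=1}^mc_{ij}\,s^{m-i}(s+j)^{i-1-m}
 =\text{terms already determined}.
\]
The first summand runs over the ideal $(s^k)$, where
$k=\min(m,\mu(\lambda+j))$. The coefficients of the $c_{ij}$ with $i>m-k$ form
a $\C$-basis of $S/(s^k)$. So there is a solution with $c_{ij}=0$ for
$i\le m-k$. In particular the $r_i$ are polynomials, and $w$ converges.

Write $w=h[f_A]$ as above and put $H=H'+hL'$, $M=BM'$. Then \eqref{ident}
holds with $A,B$ in place of $A_f,A_g$, and we finish as before.
\end{proof}

\subsection{Convergence of formal conjugacies}
The conjugacy built in \S\ref{sec:proof} is holomorphic. In fact every formal
conjugacy of order less than $\ord L$ converges \cite[Theorem~8]{TY}. This is
the case $MH-KL=0$ of the next statement.

\begin{Prop}
Let $L,M\in\D$ be Fuchsian, and let $H,K\in\C[[t]][\eu]$ with $\ord H<\ord L$.
If $MH-KL\in\D$, then $H,K\in\D$.
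\end{Prop}

\begin{proof}
If $\ord L=0$, then $H=0$ and $L$ is a unit of $\Oh$, so the claim is clear.
Otherwise write $L=L'A_f$ by Lemma~\ref{factor}, and $H=H'A_f+h$ with
$h\in\C[[t]]$. The series $M[hf]=(MH-KL)[f]$ converges, hence $h\in\Oh$ by
Lemma~\ref{conv}. Then $(MH'-KL')A_f=MH-KL-Mh$ lies in $\D$, and
$MH'-KL'\in\D$ by uniqueness of division by $A_f$. Since $\ord H'<\ord L'$,
induction gives $H',K\in\D$, and so $H\in\D$.
\end{proof}

\end{document}
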